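# Beating Pivot for Online Correlation Clustering in Random Order

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Many clustering systems must place each item as soon as it is observed, knowing only how it relates to the items already seen. For correlation clustering, no useful guarantee is possible when an adversary chooses the order. When the order is random, the 2005 Pivot algorithm of Ailon, Charikar and Newman is 3-competitive. Offline algorithms have since improved considerably, but 3 has remained the best known ratio in this model.

We give an online algorithm that is $13/5$-competitive on every graph under a random ordering. It never moves a vertex, does not need to know the number of vertices, and runs in linear time. Its ratio is also below the 2.997 and 2.9991 proved for recent offline modifications of Pivot. We complement this with a lower bound: no online algorithm is better than $4/3$-competitive, even with unlimited computation.

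## 1. INTRODUCTION

A basic task in data analysis is to group items using pairwise judgments of similarity. The judgments are usually noisy, so no grouping agrees with all of them. *Correlation clustering* [2] represents similar pairs as the edges of a graph and asks for a partition that contradicts as few pairs as possible.

In applications such as record deduplication, items appear over time and each needs a cluster identifier immediately. Other systems then depend on that identifier, which makes it expensive to change. This leads to the online problem, in which every vertex is assigned permanently when it arrives. For adversarial orderings the competitive ratio is $\Omega(n)$ [15], so it is natural to keep the graph arbitrary and let the order be random.

In this model there is a classical solution. The Pivot algorithm [1] assigns each vertex to the earliest *pivot* adjacent to it, and makes the vertex a new pivot if there is none. Its competitive ratio is exactly 3. Its weakness is that a single pair decides where a vertex goes. The known ways to repair this inspect whole neighborhoods, most of which may not have arrived when an online decision is due. In this paper we ask whether any online algorithm can beat 3, and show that one can.

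*Contributions.*

We first prove a lower bound of $4/3$ for all online algorithms. We then present Committee Pivot, in which the first few neighbors of a pivot can overrule it, and prove that it is $13/5$-competitive. To our knowledge this is the first ratio below 3 in the model, regardless of running time. Because the order is random, these first neighbors are a sample drawn without replacement. We can therefore compute exactly how often they overrule the pivot, and weigh their corrections against their errors for vertices of every degree. We finish by evaluating the algorithm on the two standard hard examples for Pivot.

## 2. RELATED WORK

Correlation clustering was introduced by Bansal, Blum and Chawla [2], who gave a constant factor approximation. Ailon, Charikar and Newman [1] obtained a factor of 3 with Pivot and 2.5 by LP rounding, and Chawla et al. [5] improved the latter to 2.06. Cohen-Addad, Lee and Newman [7] went below 2, and recent work reaches ratios such as 1.387 [12]. Local search also gives a ratio below 2 [8]. Except for Pivot, these algorithms are offline.

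The closest work to ours is the ModifiedPivot algorithm of Behnezhad et al. [3], a 2.997-approximation designed for dynamic graphs. It moves some neighbors of each pivot into singleton clusters and brings a limited number of non-neighbors into the pivot's cluster, while the underlying run of Pivot continues unchanged. We take this design from them. Their tests and limits depend on complete neighborhoods, so we need different rules and a different analysis. Our test for non-neighbors is a form of Broder's min-wise sketch [4]. Lolck, Thorup and Yan [14] obtain 2.9991 by removing good clusters before each pivot step, again with access to the whole graph.

The online problem was first studied by Mathieu, Sankur and Schudy [15], who proved the linear lower bound. It can be avoided by providing a random sample in advance [13], allowing vertices to be moved [6], or assuming metric weights [10].

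Finally, the random-order model has recently been studied for other objectives. Davies, Moseley and Newman [9] prove a polynomial lower bound for minimizing the largest number of mistakes at a vertex. Derakhshan et al. [11] consider a bounded number of clusters. For the standard objective, both refer to Pivot's guarantee.

## 3. NOTATION AND DEFINITIONS

A *clustering* of a graph is a partition of its vertices. A *mistake* is an edge between two clusters or a non-edge inside a cluster. The cost of a clustering is its number of mistakes, and $\mathrm{OPT}(G)$ is the minimum cost.

*Neighborhoods.*

We write $N(u)$ for the neighbors of $u$, $N[u]=N(u)\cup\{u\}$ and $d_u=|N(u)|$. For distinct $u,v$, let
$$I_{uv}=|N(u)\cap N(v)|,\qquad D_{uv}=|N(u)\setminus N[v]|,\qquad \Delta_{uv}=D_{uv}+D_{vu}.$$
Then $d_u=I_{uv}+D_{uv}+1$ if $uv$ is an edge, and $d_u=I_{uv}+D_{uv}$ otherwise. In both cases
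$$|N[u]\cup N[v]|=I_{uv}+\Delta_{uv}+2. \tag{1}$$

*Bad Triangles.*

As in [1], a *bad triangle* is a set of three vertices spanning exactly two edges. We call these edges its *legs*, their common vertex its *center*, and the non-edge its *base*. An edge $uv$ is a leg of $D_{uv}$ bad triangles centered at $u$ and of $D_{vu}$ centered at $v$. A non-edge $uv$ is the base of $I_{uv}$ bad triangles.

### 3.1 Sampling from an Urn

Consider an urn with $a\ge0$ white balls and $b\ge1$ black balls. Let $z_j(a,b)$ be the probability that the first $j$ balls drawn without replacement are white, with $z_j(a,b)=0$ when $a<j$. For $a\ge j$,
$$\left(\frac{a-j+1}{a-j+1+b}\right)^j\le z_j(a,b)=\prod_{i=0}^{j-1}\frac{a-i}{a+b-i}\le\left(\frac a{a+b}\right)^j. \tag{2}$$
The upper bound also holds when $a<j$.

### 3.2 The Online Model

An adversary fixes a graph $G$, and its vertices arrive in uniformly random order. Vertices are identified by their arrival times. Each arrives with its edges to earlier vertices and must be placed in an existing cluster or a new one. Vertices are never moved and clusters are never merged.

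An algorithm is *$\rho$-competitive* if there is a constant $c_0$ such that its expected cost on every $G$ is at most $\rho\,\mathrm{OPT}(G)+c_0$. The expectation is over the order and the algorithm's coins. Our upper bound has $c_0=0$.

## 4. LOWER BOUNDS

We first show that making decisions online loses a constant factor. The first few vertices of a small component do not determine its best clustering, and independent components give no information about one another.

THEOREM 1. *No online algorithm is $\rho$-competitive for $\rho<4/3$, even if it knows the number of vertices and has unlimited computation.*

PROOF. Let $F_1$ be $K_5$ with one edge removed, and let $F_2$ be $K_4$ with a pendant vertex. Both have optimum 1. Choose $F_1$ with probability $1/3$ and $F_2$ with probability $2/3$. Consider a deterministic algorithm that is *faithful*, meaning that it puts the first two vertices together exactly when they are adjacent. We describe two disjoint events.

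In the first, the first two vertices are the ends of the non-edge of $F_1$ or of the pendant edge of $F_2$. This has probability $1/10$. Each of the other three vertices must then be in a mistake with one of the first two, so the cost is at least 3.

In the second, the first two vertices are adjacent and the third is adjacent to exactly one of them. For $F_2$ we also require the third to be the pendant vertex. This event has probability $1/5$ given $F_1$ and $1/10$ given $F_2$, so each graph contributes $1/15$. In either graph, the neighbor of the third vertex is equally likely to be the first or the second. Hence, given this event and the algorithm's view, the two graphs are equally likely.

If the third vertex joins the first two, the cost on $F_2$ is at least 3. If it does not, the cost on $F_1$ is at least 3. In each case there is one mistake among the first three vertices, and each remaining vertex must add another. The expected cost is therefore at least
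$$1+2\left(\tfrac1{10}+\tfrac1{15}\right)=\tfrac43.$$

Now use this distribution with probability $1/4$, and use $K_5$ and its complement with probability $3/8$ each. The expected optimum is $1/4$. A faithful algorithm has expected cost at least $1/3$, and any other deterministic algorithm has expected cost at least $3/8$. Thus every randomized algorithm has expected cost at least $1/3$.

Finally, take the disjoint union of $k$ independent graphs from this distribution. An online algorithm for the union induces a randomized online algorithm for each of the $k$ graphs, by treating the others and the interleaving as internal randomness. Its expected cost is at least $k/3$, while the expected optimum is $k/4$. Letting $k$ grow proves the theorem. □

## 5. ANALYSIS OF THE ALGORITHM ON RANDOM ORDERINGS

Pivot can err by including a vertex that has little in common with the pivot, or by excluding one that has almost the same neighbors. Each of our clusters guards against one of these two errors, chosen at random.

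### 5.1 Algorithms

We simulate Pivot, obtaining pivots $p_1,p_2,\dots$ in order of arrival. Let $r(v)$ be the index of the pivot to which this simulation assigns $v$. Each index $i$, called a *round*, has an output cluster $Z_i$, a *committee* $Q_i$, a mode and a gate. The committee is full at three members if the mode is *strict*, and at five if it is *lenient*.

**Algorithm 1** Committee Pivot

When a vertex $v$ arrives:

1. Let $r(v)$ be the least $i$ with $p_i\in N(v)$. If there is none, make $v$ the pivot of a new round $r(v)$, with empty cluster, empty committee and closed gate. This round is strict with probability $5/7$ and lenient otherwise.
2. Call $v$ a *candidate* for a lenient round $i<r(v)$ if $Q_i$ is full and consists of the first five earlier neighbors $w$ of $v$ with $r(w)\ge i$. Each such round whose gate is open *admits* $v$ and closes its gate.
3. Place $v$ by the first applicable rule.
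   - If some round admitted $v$, put $v$ in $Z_i$ for the least such $i$.
   - If round $r(v)$ is strict, its committee is full, and $v$ has no neighbor on that committee, make $v$ a permanent singleton.
   - Otherwise put $v$ in $Z_{r(v)}$.
4. If $v$ is not a pivot, open the gate of round $r(v)$, and add $v$ to its committee unless that is full.

The algorithm stores $O(1)$ words per vertex. To find the rounds in step 2, scan the earlier neighbors of $v$ in arrival order, keeping the six with the largest values of $r$. Then $v$ is a candidate for a lenient round $i<r(v)$ exactly when, at some point, the top five form $Q_i$ and the sixth, if present, has a smaller value. The total time is thus $O(|V|+|E|)$ when neighbor lists are given in arrival order.

The placements in step 3 affect none of the other steps. This lets us study each round as a separate random process on the graph that Pivot has not yet removed.

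**Algorithm 2** A single round on a randomly ordered graph $H$

1. Let $p$ be the first vertex, $K=N[p]$ and $X=A=\emptyset$. Choose the mode as above.
2. If the round is strict and $d_p\ge3$, let $Q$ be the first three neighbors of $p$. The *ejected* set $X$ consists of the vertices of $N(p)\setminus Q$ with no neighbor in $Q$.
3. If the round is lenient and $d_p\ge5$, let $Q$ be the first five neighbors of $p$. A *candidate* is a vertex outside $K$ that arrives after all of $Q$ and whose first five neighbors form $Q$. The other neighbors of $p$ divide the time after $Q$ into $d_p-4$ *gaps*. The *admitted* set $A$ consists of the first candidate, if any, in each gap.
4. Set $Z=(K\setminus X)\cup A$.

The *cost* $c$ of the round is the number of mistakes with an end in $K\cup A$ when $Z$ is a cluster and all other vertices are singletons.

### 5.2 Result and Proof Outline

THEOREM 2. *For every graph $G$, the expected cost of Committee Pivot under a random ordering is at most $\frac{13}{5}\mathrm{OPT}(G)$.*

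We first bound the costs of strict and lenient rounds separately. The lenient case is harder, because admitted vertices may be non-adjacent to each other and may compete for the same gap. We pay for both effects with one observation. If many non-neighbors of $p$ belong to its optimal cluster, then either they have many edges outside $N[p]$, or deleting $N[p]$ lowers the optimum by an additional quadratic amount.

Next we average over the pivot and charge the cost to the mistakes of an optimal clustering. This shows that a round costs at most $13/5$ times the expected decrease in the optimum. Finally, we check that the round costs cover every mistake of Algorithm 1 and sum over the rounds.

### 5.3 Analysis of a Single Round

Throughout this section, all neighborhoods are taken in a fixed nonempty graph $H$. Fix an optimal clustering $\pi$ of $H$, and call a pair *faulty* if it is a mistake of $\pi$. Let $t_p$ be the number of bad triangles containing $p$, and let $b_p$ be the number of faulty pairs with an end in $N[p]$. By (1),
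$$\sum_p b_p=\sum_{uv\text{ faulty}}(I_{uv}+\Delta_{uv}+2). \tag{3}$$
Define
$$B_p=\mathrm{OPT}(H)-\mathrm{OPT}(H-N[p])-b_p.$$

LEMMA 1. *If $S$ is disjoint from $N[p]$ and contained in the $\pi$-cluster of $p$, then*
$$B_p\ge\binom{|S|}2-\sum_{v\in S}D_{vp}.$$
*In particular, $B_p\ge0$.*

PROOF. The restriction of $\pi$ to $H-N[p]$ has cost $\mathrm{OPT}(H)-b_p$. Make every vertex of $S$ a singleton. Let $e$ count the edges inside $S$, and let $e'$ count those from $S$ to the rest of $H-N[p]$. We remove at least $\binom{|S|}2-e$ mistakes and create at most $e+e'$. The inequality follows because $2e+e'=\sum_{v\in S}D_{vp}$. Taking $S=\emptyset$ gives $B_p\ge0$. □

If $X=A=\emptyset$, the round costs exactly $t_p$. Indeed, non-edges inside $K$ correspond to bad triangles centered at $p$, and edges leaving $K$ correspond to the other bad triangles containing $p$. We measure both modes against this baseline.

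*Strict Rounds.* For adjacent $p,v$, put $x_{pv}=z_3(D_{pv},I_{pv}+1)$.

LEMMA 2. *The expected cost of a strict round with pivot $p$ is at most*
$$t_p+\sum_{v\in N(p)}x_{pv}(I_{pv}+1)-\sum_{\substack{\{v,w\}\subseteq N(p)\\ vw\text{ a non-edge}}}\max(x_{pv},x_{pw}).$$

PROOF. A vertex $v$ is ejected exactly when the first three neighbors of $p$ lie in $N(p)\setminus N[v]$. This has probability $x_{pv}$. Ejecting $v$ cuts at most $I_{pv}+1$ additional edges. A non-edge $vw$ inside $N(p)$ stops being a mistake if either end is ejected, which has probability at least $\max(x_{pv},x_{pw})$. No other pair is affected. □

*Lenient Rounds.* For distinct non-adjacent $p,v$, put $y_{pv}=z_5(I_{pv},\Delta_{pv}+1)$. Note that $y_{pv}=y_{vp}$.

LEMMA 3. *The expected cost of a lenient round with pivot $p$ is at most*
$$t_p+3B_p+\sum_{v\notin N[p]}y_{pv}(2D_{pv}+D_{vp})-\sum_{\substack{v\notin N[p]\\ pv\text{ faulty}}}y_{pv}(d_p-3-3D_{vp}).$$

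PROOF. If $d_p<5$, the cost is $t_p$ and every $y_{pv}$ is zero, so assume $d_p\ge5$. A vertex $v\notin K$ is a candidate exactly when the first five elements of $N(p)\cup N(v)\cup\{v\}$ are common neighbors of $p$ and $v$. This has probability $y_{pv}$.

Admitting $v$ replaces $I_{pv}$ mistakes between $v$ and $K$ by $D_{pv}+1$ mistakes. There are also at most $D_{vp}$ cut edges from $v$ to vertices outside $K\cup A$, and at most $\binom{|A|}2$ mistakes inside $A$. Let $\mathcal C$ be the set of candidates, and put
$$L=d_p-3,\qquad \psi(a)=La-\binom a2.$$
Since $I_{pv}=d_p-D_{pv}$ and $A\subseteq\mathcal C$, we obtain
$$c\le t_p+\sum_{v\in\mathcal C}(2D_{pv}+D_{vp})-\psi(|A|). \tag{4}$$

Condition on the order up to the arrival of the fifth neighbor of $p$. This determines $\mathcal C$, and the remaining vertices are still in uniformly random order. Let $S$ be the set of candidates $v$ for which $pv$ is faulty, and let $m=|S|$. These vertices lie in the $\pi$-cluster of $p$.

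Let $J$ be the number of gaps containing a vertex of $S$. Each such gap admits some candidate, so $J\le|A|\le L-1$. The function $\psi$ is increasing on $\{0,\dots,L\}$, and hence $\psi(|A|)\ge\psi(J)$.

Two given candidates share a gap exactly when none of the $d_p-5$ remaining neighbors of $p$ arrives between them. This has probability $2/L$. Also, $J$ is at least $m$ minus the number of pairs in $S$ that share a gap. Therefore $\mathbf E[J]\ge m-\frac2L\binom m2$. Using $J\le m$ and then Lemma 1, the conditional expectation satisfies
$$\mathbf E[\psi(|A|)]\ge Lm-3\binom m2\ge\sum_{v\in S}(L-3D_{vp})-3B_p.$$
Substituting this into (4) and removing the conditioning proves the lemma. □

*Combining the Modes.* We need two estimates for the urn probabilities. Their proof is in the Appendix.

LEMMA 4. *For all integers $a\ge0$ and $b\ge1$,*

*(i)* $z_3(a,b)(a-b)\ge0.81a-1.82(b+1)$,

*(ii)* $z_5(a,b)(2a-5b-1)\ge1.73a-9.1(b+1)$.

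LEMMA 5. *Algorithm 2 satisfies*
$$\mathbf E[c]\le\tfrac{13}5\,\mathbf E[\mathrm{OPT}(H)-\mathrm{OPT}(H-K)].$$

PROOF. Let $T$ be the number of bad triangles, so that $\sum_pt_p=3T$. Weight Lemmas 2 and 3 by $5/7$ and $2/7$, and sum over $p$. For a non-edge $uv$ we combine the terms for the pivots $u$ and $v$, using $d_u+d_v=2I_{uv}+\Delta_{uv}$. This gives
$$|V(H)|\,\mathbf E[c]\le W+\tfrac67\sum_pB_p, \tag{5}$$
where
$$\begin{aligned}
W={}&3T+\frac57\sum_p\sum_{v\in N(p)}x_{pv}(I_{pv}+1)-\frac57\sum_{(p;v,w)}\max(x_{pv},x_{pw})\\
&+\frac27\sum_{\substack{\text{non-edges }uv\\ \text{not faulty}}}3y_{uv}\Delta_{uv}
-\frac27\sum_{\substack{\text{non-edges }uv\\ \text{faulty}}}y_{uv}(2I_{uv}-5\Delta_{uv}-6).
\end{aligned}$$
Here $(p;v,w)$ ranges over the bad triangles, each counted once, with center $p$ and base $vw$. We will distribute $W$ among the faulty pairs so that each $uv$ receives at most $\frac{13}5(I_{uv}+\Delta_{uv}+2)$.

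*Step 1: pairs that are not faulty.* Suppose that $pv$ is an edge that is not faulty. If $D_{pv}=0$, then $x_{pv}=0$. Otherwise, divide the term $x_{pv}(I_{pv}+1)$ equally among the $D_{pv}$ bad triangles with center $p$ and leg $pv$. With $\beta=D_{pv}/d_p$, each share is $s_{pv}=x_{pv}(1-\beta)/\beta$. By (2), $x_{pv}\le\beta^3$, so
$$s_{pv}\le\max_{0\le\beta\le1}\beta^2(1-\beta)=\frac4{27},\qquad
s_{pv}-\frac{x_{pv}}2\le\max_{0\le\beta\le1}\beta^2\left(1-\frac{3\beta}2\right)=\frac{16}{243}. \tag{6}$$

Suppose next that $vw$ is a non-edge that is not faulty. If $I_{vw}=0$, then $y_{vw}=0$. Otherwise, divide $3y_{vw}\Delta_{vw}$ equally among the $I_{vw}$ bad triangles with base $vw$. With $\alpha=I_{vw}/(I_{vw}+\Delta_{vw}+1)$, each share satisfies
$$s'_{vw}\le3\alpha^4(1-\alpha)\le\frac{768}{3125}<\frac14. \tag{7}$$

For faulty pairs, define these shares to be zero. The numerical bounds in (6) and (7) then hold for all legs and bases.

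*Step 2: bad triangles.* The terms of $W$ that now belong to a bad triangle $(p;v,w)$ add up to
$$\omega=3+\tfrac57\bigl(s_{pv}+s_{pw}-\max(x_{pv},x_{pw})\bigr)+\tfrac27s'_{vw}.$$
If its base is faulty, assign the triangle to its base. A maximum is at least an average, so (6) gives
$$\omega\le3+\tfrac57\cdot\tfrac{32}{243}<3.0941. \tag{8}$$

Otherwise $v$ and $w$ are in different clusters of $\pi$, so at least one leg is faulty. Assign the triangle to such a leg, say $pv$. Then $s_{pv}=0$, and
$$\omega\le3+\tfrac57\cdot\tfrac4{27}+\tfrac27\cdot\tfrac14-\tfrac57x_{pv}<3.178-\tfrac57x_{pv}. \tag{9}$$
The bounds in (8) and (9) are positive. We may therefore bound the total for a faulty pair by charging it for every bad triangle that contains it.

*Step 3: faulty pairs.* Fix a faulty pair $uv$, and write $I=I_{uv}$ and $\Delta=\Delta_{uv}$. If it is a non-edge, its triangles and its own term in $W$ total at most
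$$3.0941\,I-\tfrac27y_{uv}(2I-5\Delta-6).$$
By Lemma 4(ii) with $a=I$ and $b=\Delta+1$, this is at most
$$\left(3.0941-\tfrac27\cdot1.73\right)I+2.6(\Delta+2)\le2.6(I+\Delta+2).$$

If it is an edge, its triangles and its own two terms in $W$ total at most
$$3.178\,\Delta-\tfrac57x_{uv}(D_{uv}-I-1)-\tfrac57x_{vu}(D_{vu}-I-1).$$
Applying Lemma 4(i) twice with $b=I+1$, this is at most
$$\left(3.178-\tfrac57\cdot0.81\right)\Delta+2.6(I+2)\le2.6(I+\Delta+2).$$

Every term of $W$ has now been assigned, so (3) gives $W\le\frac{13}5\sum_pb_p$. Since $B_p\ge0$, inequality (5) yields
$$|V(H)|\,\mathbf E[c]\le\tfrac{13}5\sum_p(b_p+B_p).$$
The pivot is uniformly distributed, so this is the claim. □

### 5.4 Extending to All Rounds

Let $H_i$ be the subgraph of $G$ induced by the vertices with $r(v)\ge i$. If $H_i$ is nonempty, its first vertex is $p_i$, and $H_{i+1}=H_i-K_i$, where $K_i$ is the closed neighborhood of $p_i$ in $H_i$. Apply Algorithm 2 to $H_i$, using the induced order and the mode of round $i$. Call the resulting sets $X_i,A_i$ and the cost $c_i$. For empty $H_i$, put $c_i=0$.

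The gate of round $i$ opens at the start of each gap and closes at its first candidate. Thus $A_i$ is exactly the set admitted by round $i$ of Algorithm 1. An admitted vertex continues to take part in later rounds, possibly even as a pivot. The next lemma shows that this causes no uncounted mistakes.

LEMMA 6. *For every ordering and every choice of modes, Algorithm 1 has cost at most $\sum_ic_i$.*

PROOF. A vertex $v$ is placed according to the least $i$ with $v\in K_i\cup A_i$. It becomes a singleton if $v\in X_i$, and joins $Z_i$ otherwise.

Given a pair $uv$, take the least $i$ for which $K_i\cup A_i$ contains one of its ends. Both ends belong to $H_i$, and neither is placed according to an earlier round. They therefore finish in the same cluster exactly when both belong to $(K_i\setminus X_i)\cup A_i$. If $uv$ is a mistake, it is counted in $c_i$. □

*Proof of Theorem 2:* Given the first pivot, the relative order of the vertices outside its closed neighborhood is uniform. By induction, the order on $H_i$ is uniform given $p_1,\dots,p_{i-1}$. The modes are independent of the order. Lemma 5 therefore gives
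$$\mathbf E[c_i]\le\tfrac{13}5\,\mathbf E[\mathrm{OPT}(H_i)-\mathrm{OPT}(H_{i+1})].$$
Sum over $i=1,\dots,|V|$. The right side telescopes to $\frac{13}5\mathrm{OPT}(G)$, and Lemma 6 completes the proof. □

## 6. EVALUATION ON HARD EXAMPLES

To see how much room the analysis leaves, we calculate the cost on the two standard families for which Pivot's ratio tends to 3 (see [3]). Both have optimum 1.

The first is $K_n$ with an edge $uv$ removed. The cost is 1 unless the first pivot is $u$ or $v$, which has probability $2/n$. A strict round then costs $n-2$. A lenient round admits the other endpoint, for a cost of 1, with probability $1-O(1/n)$. The expected cost tends to $1+2\cdot\frac57=\frac{17}7$.

The second consists of two copies of $K_s$ joined by an edge $uv$. Again the cost is 1 unless the first pivot is $u$ or $v$, which now has probability $1/s$. A lenient round then costs $2s-2$. A strict round ejects the other endpoint, for a cost of $s$, with probability $1-3/s$. The expected cost tends to $1+2\cdot\frac27+\frac57=\frac{16}7$.

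The worst-case ratio of the expected cost of Committee Pivot to the optimum thus lies between $17/7\approx2.43$ and $2.6$.

## 7. CONCLUSIONS AND FUTURE WORK

We have shown that Pivot is not optimal for online correlation clustering in random order. A few early neighbors of each pivot provide enough information to lower the ratio from 3 to $13/5$, while no online algorithm can go below $4/3$.

The optimal ratio remains open. Larger committees may give a modest improvement. Going below 2 appears to require a further idea, since on two cliques joined by an edge, even always ejecting the wrong endpoint into a singleton gives a ratio tending to 2. One could instead let an ejected vertex join a later cluster, which would require an analysis across rounds. It would also be interesting to know whether committees improve the pivoting algorithm of [1] for ranking in tournaments.

## APPENDIX

## A. CALCULATIONS FOR LEMMA 4

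We write $x_+=\max(x,0)$. In both parts, small values of $a$ need only $0\le z_j\le1$. Large values follow from (2) and a tangent line.

*Part (i).* If $a\le b+2$, the left side is at least $-(b-a)_+$, and
$$0.81a+(b-a)_+\le\max\{b,\ 0.81(b+2)\}\le1.82(b+1).$$

If $a>b+2$, put $\beta=(a-2)/(a-2+b)>1/2$ and $f(\beta)=\beta^3(2\beta-1)$. By (2),
$$z_3(a,b)(a-b)\ge\beta^3(a-2-b)=(a-2+b)f(\beta).$$
Since $f''(\beta)=6\beta(4\beta-1)$, the function $f$ is convex on $[1/2,1]$. Its tangent at $5/6$ gives
$$f(\beta)\ge\tfrac{175}{216}\beta-\tfrac{125}{72}(1-\beta)\ge0.81\beta-1.82(1-\beta).$$
Hence $z_3(a,b)(a-b)\ge0.81(a-2)-1.82b\ge0.81a-1.82(b+1)$.

*Part (ii).* If $a\le3b+4$, the left side is at least $-(5b+1-2a)_+$, and
$$1.73a+(5b+1-2a)_+\le\max\{5b+1,\ 1.73(3b+4)\}\le9.1(b+1).$$

If $a>3b+4$, put $\beta=(a-4)/(a-4+b)>3/4$ and $g(\beta)=\beta^5(7\beta-5)$. We have $2a-5b-1\ge2(a-4)-5b>0$, so (2) gives
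$$z_5(a,b)(2a-5b-1)\ge(a-4+b)g(\beta).$$
Since $g''(\beta)=10\beta^3(21\beta-10)$, the function $g$ is convex on $[3/4,1]$. Its tangent at $13/14$ gives
$$g(\beta)\ge\tfrac{67}{28}\left(\tfrac{13}{14}\right)^4\beta-\tfrac{25}2\left(\tfrac{13}{14}\right)^5(1-\beta)\ge1.73\beta-9.1(1-\beta),$$
because the two coefficients are $1.779\ldots$ and $8.629\ldots$. Hence
$$z_5(a,b)(2a-5b-1)\ge1.73(a-4)-9.1b\ge1.73a-9.1(b+1).\qquad\square$$
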